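# Supercritical problems in domains with thin tubular holes, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Pistoia constructed sign-changing bubble towers at a higher critical exponent in rotationally symmetric domains with a thin toroidal hole. We construct such towers in an arbitrary domain, around any closed submanifold of codimension at least four whose mean curvature vector does not vanish. Above that exponent, and outside a discrete set of exponents, we treat every closed submanifold of codimension at least three. The radius of the hole must avoid a set whose measure vanishes to infinite order at zero. In the symmetric case this set is empty.

## 1. Introduction

Let $\mathcal D\subset\mathbb R^N$ be a smooth bounded domain. Let $\Gamma\subset\mathcal D$ be a closed connected smooth submanifold of dimension $\ell\ge0$ and codimension $n=N-\ell\ge3$. For a positive $a\in C^\infty(\overline{\mathcal D})$ we study
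$$
-\operatorname{div}(a\nabla u)=a|u|^{p-1}u\ \text{ in }\mathcal D_\varepsilon:=\{x\in\mathcal D:\operatorname{dist}(x,\Gamma)>\varepsilon\},\qquad u=0\ \text{ on }\partial\mathcal D_\varepsilon, \tag{1}
$$
with $p\ge p_n:=\frac{n+2}{n-2}$. The main case is $a\equiv1$, $\ell\ge1$.

### Previous results

For $\ell=0$ and $a\equiv1$, positive and sign-changing solutions are due to Coron [6] and Ge–Musso–Pistoia [12] when $p=p_n$. For $p>p_n$ outside a resonant sequence they are due to del Pino–Wei [10] and Dancer–Wei [7].

For $\ell\ge1$, all results known to me use symmetry to reduce the dimension.

* Kim and Pistoia [13] construct towers of $k$ bubbles for $\ell=0$, $n\ge4$, $p=p_n$ and a weight $a\in C^2$. Their proof uses $\nabla a\ne0$ at the hole. They deduce the case where $a\equiv1$, $\Gamma$ is a product of round spheres, and $\mathcal D$ has the same rotational symmetries.
* Clapp, Faya and Pistoia [3] obtain positive solutions for $p=p_n$ around certain round spheres in symmetric domains. See also the survey [4].
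* Clapp and Rizzi [5] treat a range of $p>p_n$ under further symmetry.

Without symmetry, positive solutions are known for other geometries: inside a thin tube when $p<p_n$ [16], and concentrating on minimal submanifolds of the boundary as $p\to p_n$ [9, 11].

Kim and Pistoia ask whether, for general $\mathcal D$ and $\Gamma$ and for $p=p_n$ or nonresonant $p>p_n$, problem (1) has a positive solution and arbitrarily many sign-changing solutions as $\varepsilon\to0$.

### New results

Call $\mathcal E\subset(0,\infty)$ *thin* if $|\mathcal E\cap(0,\delta)|=O(\delta^K)$ as $\delta\to0$, for every $K$. Write points near $\Gamma$ as $z+y$, with $z\in\Gamma$ and $y\in N_z\Gamma$. Let $H$ be the trace of the second fundamental form of $\Gamma$, and put
$$
\mathcal H=\nabla^\perp\log a-H,\qquad \nu=\frac{n-2}2,\qquad U_{\delta,\xi}(y)=\alpha_n\Big(\frac{\delta}{\delta^2+|y-\xi|^2}\Big)^{\nu},\quad\alpha_n=(n(n-2))^{\nu/2}.
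$$

**Theorem A.** *Let $n\ge4$ and $p=p_n$, and suppose that $\mathcal H$ vanishes nowhere on $\Gamma$. For each $k\ge1$ and all small $\varepsilon$ outside a thin set, (1) has a classical solution with exactly $k$ nodal domains, and*
$$
u_\varepsilon=\chi\sum_{i=1}^k(-1)^{k-i}U_{\delta_i(z),\xi_i(z)}(y)+o(1)\quad\text{in }H^1(\mathcal D_\varepsilon).
$$
*Here $\chi$ is a fixed cutoff equal to $1$ near $\Gamma$, and, with smooth positive functions $d_i$,*
$$
\delta_i=d_i(z)\varepsilon^{\gamma_i},\qquad\gamma_i=\frac{n-2+2(k-i)}{n+2k-3},\qquad\xi_i=0\ \ (i<k),\qquad\xi_k=\delta_k\frac{\mathcal H}{|\mathcal H|}.
$$

**Theorem B.** *Let $n\ge3$ and $k\ge1$. There is a set $\mathcal P_{n,k}\subset(p_n,\infty)$, finite in each bounded interval, with the following property. Let $p>p_n$, $p\notin\mathcal P_{n,k}$, and let $\mathcal D,\Gamma,a$ be arbitrary. For all small $\varepsilon$ outside a thin set, (1) has a classical solution with exactly $k$ nodal domains.*

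**Theorem C.** *Suppose that a compact group of isometries preserves $\mathcal D$, $a$ and $\Gamma$, and is transitive on $\Gamma$. Then Theorems A and B hold for all small $\varepsilon$, with invariant solutions.*

**Corollary.** *Assume the hypotheses of Theorem A, or let $p>p_n$ lie outside the countable set $\bigcup_k\mathcal P_{n,k}$. As $\varepsilon\to0$ outside one thin set, (1) has a positive solution and the number of its sign-changing solutions tends to infinity.*

For $a\equiv1$, the hypothesis $\mathcal H\neq0$ holds for closed curves of nonvanishing curvature and for all positive-dimensional submanifolds of a round sphere. By transversality it also holds for generic $\Gamma$ when $0<2\ell<N$. Theorem C contains Theorem 1.2 of [13]. With $\ell=0$ it also contains Theorem 1.1 of [13] for smooth weights with nonzero gradient at the hole.

Three cases are not settled here: $p=p_n$ with $n=3$; $p=p_n$ when $\mathcal H$ has zeros; and the exceptional radii. A thin exceptional set also occurs in [16].

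### Method

We construct approximate solutions to all orders and then avoid resonances. This strategy goes back to [15, 14], and we follow the form it takes in [16]. Cylindrical variables for towers were used in [8].

There are two additional difficulties. First, the nonlinearity is not smooth on the nodal set, so the nodal set has to move during the construction. We handle this with a version of Alinhac's "good unknown" [1]. Second, a tower has small eigenvalues at $k$ different scales. Section 4 shows that they all cross zero in the same direction.

We use standard elliptic theory and one further known fact [2].

**(F)** In $D^{1,2}(\mathbb R^n)$, the problem $-\Delta g=\Lambda U_{\delta,\xi}^{p_n-1}g$ has discrete spectrum. The first eigenvalue is $1$, with eigenspace $\mathbb RU_{\delta,\xi}$. The second is $p_n$, with eigenspace spanned by $\partial_\delta U_{\delta,\xi}$ and the $\partial_{\xi_j}U_{\delta,\xi}$.

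## 2. General tools

Put $f(s)=|s|^{p-1}s$ and $\alpha=\min(p-1,\frac12)$. The symbol $\varepsilon^+$ denotes a positive power of $\varepsilon$, which may change from line to line. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Without an argument, $\chi$ means $\chi(t)$.

### 2.1. Cylindrical variables

After a dilation, $(z,y)\mapsto z+y$ embeds $\{|y|\le e^5\}$ in $\mathcal D$. Let $r$ be a function of the distance to $\Gamma$ that is smooth off $\Gamma$, equals $|y|$ for $|y|\le e^4$, and exceeds $e^4$ elsewhere. Write $t=\log r$ and $y=r\theta$, so that $(z,\theta)$ lies in the unit normal bundle $\Sigma$.

The normal connection splits the Euclidean metric orthogonally. It is flat on the fibres and equals $|(I-A_y)\,\cdot\,|^2$ horizontally, where $A_y$ is the shape operator. With $dz=a\,d\mathrm{vol}_\Gamma$, in the tube we have
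$$
d\mathfrak m:=ar^{-n}dx=J\,dt\,d\theta\,dz,\qquad J=\frac{a(z+y)}{a(z)}\det(I-A_y)=1+\mathcal H\cdot y+O(r^2).
$$

The substitution $u=\varepsilon^{\nu-2/(p-1)}r^{-\nu}v$ turns (1) into
$$
E[v]:=\mathcal Lv-bf(v)=0,\qquad\mathcal Lv=-r^{\nu+2}a^{-1}\operatorname{div}\big(a\nabla(r^{-\nu}v)\big),\qquad b=(r/\varepsilon)^{2-\nu(p-1)}\le1 .
$$
The operator $\mathcal L$ is symmetric in $L^2(\mathfrak m)$, whose norm we write $\|\cdot\|$. Its Dirichlet inverse $G$ preserves positivity. In the tube,
$$
\mathcal L=P-r\mathcal A-r^2\Delta^h,\qquad P=-\partial_t^2-\Delta_\theta+\nu^2,\qquad\mathcal A=\nabla_y\log J\cdot\big(\theta(\partial_t-\nu)+\nabla_\theta\big).
$$
Here $\Delta^h$ is of second order in the horizontal derivatives $\nabla^h$, with coefficients smooth up to $r=0$.

Let $q_v=bf'(v)$ and $L_v=\mathcal L-q_v$, and let $Q$ be the quadratic form of $L_v$. For $\phi$ supported in $\{t\le0\}$ we have $Q(\phi)=\int_\Gamma Q_z(\phi)\,dz+B(\phi)$, where
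$$
Q_z(\phi)=\int_{C_z}\big(|(\partial_t-\nu)\phi|^2+|\nabla_\theta\phi|^2-q_v\phi^2\big)J,\qquad B(\phi)=\int r^2|(I-A_y)^{-1}\nabla^h\phi|^2d\mathfrak m .
$$
The fibre $C_z=\{t>\log\varepsilon\}\times\Sigma_z$ carries the measure $dt\,d\theta$, and $\|\cdot\|_z$ denotes its $H^1$ norm. We use the same letters for quadratic forms and their bilinear forms.

### 2.2. Estimates with tangential derivatives

Write $\varepsilon=\varepsilon_0e^\tau$ with $\tau\in[0,1]$, and put $m_0=\log\varepsilon_0$. All objects are families defined for small $\varepsilon_0$. They depend on the parameter $\tau$, and may depend on finitely many extra parameters in $[0,1]$.

A smooth family is *tame* if it and each of its derivatives, in $t,z,\theta$ and the parameters, are bounded independently of $\varepsilon_0$.

A *chart* is a family of diffeomorphisms $\Phi:\overline{\mathcal D}_{\varepsilon_0}\to\overline{\mathcal D}_\varepsilon$ of the form $(t,z,\theta)\mapsto(t+\rho,z,\theta)$. We require that $\rho$ is tame, that $\rho=0$ for $t\ge3$, and that $1+\partial_t\rho\ge c>0$.

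Fix finitely many vertical fields and horizontal lifts that span $T\Sigma$, and multiply them by $\chi(t-4)$. These fields and the parameter derivatives are called *admissible*.

Let $\omega$ be a weight. For $g$ on $\mathcal D_{\varepsilon_0}$ we write $g=\mathcal O_j(\omega)$ if, for every product $X$ of admissible fields and every $c>0$,
$$
\|Xg\|_{C^{j,\alpha}(\text{unit ball about }x)}\le C_{X,c}\,\varepsilon_0^{-c}\,\omega(x)\quad\text{for all }x.
$$
Balls and Hölder norms refer to the metric $r^{-2}dx^2$, which has uniformly bounded geometry.

For $g$ on $\mathcal D_\varepsilon$, the statement "$g=\mathcal O_j(\omega)$ in the chart $\Phi$" refers to $g\circ\Phi$. The class $\mathcal O_\infty=\bigcap_j\mathcal O_j$ does not depend on the chart. For functions or sections on $\Gamma$ we write $\mathcal O(\cdot)$. Thus **all $\mathcal O$-estimates can be differentiated in $z$, $\theta$ and the parameters**, and they absorb powers of $|\log\varepsilon|$.

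**Lemma 1.**

1. *If $|\beta|<\nu$, then $Gr^\beta\lesssim r^\beta$ and $\|r^\beta Gh\|\lesssim\|r^\beta h\|$.*
2. *Let $\omega$ be a minimum of finitely many weights $A(\varepsilon_0)r^\beta$ with $|\beta|\le\nu$. If $h=\mathcal O_j(\omega)$ in a chart, then $Gh=\mathcal O_{j+2}(\omega)$ in that chart.*

*Proof.* Let $-\operatorname{div}(a\nabla e_0)=a$ in $\mathcal D$, with $e_0=0$ on $\partial\mathcal D$. Then $\mathcal L(r^\nu e_0)=r^{\nu+2}$, while $\mathcal Lr^\beta=(\nu^2-\beta^2+O(r))r^\beta$. So a positive combination of $r^\beta$ and $r^\nu e_0$ is a barrier, which gives the first bound. The second follows from the first for $\pm\beta$, the symmetry of $G$, and Schur's test.

The pointwise bound in part 2 follows from part 1 and positivity. The endpoints $|\beta|=\nu$ cost only a factor $\varepsilon_0^{-c}$. Schauder estimates then give the $C^{j+2,\alpha}$ bound.

In a chart, $\mathcal L$ is a polynomial of degree two in $\partial_t,\partial_\theta,r\partial_z$ with tame coefficients. Commutation with an admissible field preserves this class of operators, because the $\partial_z$-components of the field do not depend on $\theta$. Admissible fields are also tangent to the boundary. So we may differentiate the equation, using difference quotients, and induct on the number of fields. ∎

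**Lemma 2.** *Let $\mathcal F$ be a map acting separately at each parameter value, and let $\kappa>0$. Suppose that $\mathcal F(x)=x+\mathcal O(\varepsilon^{2\kappa})$ for every family $x=\mathcal O(\varepsilon^\kappa)$, with extra parameters allowed and with fixed weights understood. Then for every $K$ there is $x=\mathcal O(\varepsilon^\kappa)$ with $\mathcal F(x)=\mathcal O(\varepsilon^K)$.*

*Proof.* Put $\mathcal T=\mathrm{id}-\mathcal F$, $x_0=0$ and $x_{j+1}=\mathcal Tx_j$. Suppose that $x_j-x_{j-1}=\mathcal O(\varepsilon^{j\kappa})$, as holds for $j=1$. By hypothesis,
$$
g=\mathcal T\big(x_{j-1}+(\varsigma_1+\varsigma_2\varepsilon_0^{-(j-1)\kappa})(x_j-x_{j-1})\big)=\mathcal O(\varepsilon^{2\kappa}),
$$
where $\varsigma_1,\varsigma_2$ are extra parameters. Hence $\partial_{\varsigma_1}g=\varepsilon_0^{(j-1)\kappa}\partial_{\varsigma_2}g=\mathcal O(\varepsilon^{(j+1)\kappa})$. Integrating in $\varsigma_1$ at $\varsigma_2=0$ gives $-\mathcal F(x_j)=x_{j+1}-x_j=\mathcal O(\varepsilon^{(j+1)\kappa})$. ∎

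### 2.3. Moving the nodal set

Each application will specify the following data.

* Levels $m_0<\dots<m_{k-1}$ that tend to $-\infty$ and whose gaps are bounded below.
* A scale $\eta=\varepsilon_0^c$ with $0<c\le1$.
* Weights satisfying $\varepsilon^\nu\lesssim\omega\lesssim W\lesssim\min(1,(\eta/r)^\nu)$, with $\omega\asymp W$ near the levels.

Let $S=\partial\mathcal D\cup\bigcup_{i=0}^{k-1}\{t=m_i\}$. Let $\mathsf d$ be a tame signed defining function of $S$. We take it equal to $\pm(t-m_i)$ near the levels and to $\operatorname{dist}(\cdot,\partial\mathcal D)$ near $\partial\mathcal D$, and bounded away from zero elsewhere.

Call $v$ *$k$-nodal in the chart $\Phi$* if, in that chart,
$$
v=\mathcal O_2(W),\qquad|v|\lesssim W,\qquad v|_S=0,\qquad v/\mathsf d\gtrsim W .
$$
Then $v/\mathsf d=\mathcal O_1(W)$. Admissible fields annihilate $\mathsf d$ near $S$. Writing $f(v)=f(\mathsf d)(v/\mathsf d)^p$, and similarly for $f'$, we therefore get
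$$
f(v)=\mathcal O_1(W^p),\qquad q_v=\mathcal O_0(W^{p-1}),\qquad q_v\lesssim\min(1,(\eta/r)^2). \tag{2}
$$

**Lemma 3.** *Let $v_0$ be $k$-nodal in $\Phi_0$, with $v_0=\mathcal O_3(W)$ and $E[v_0]=\mathcal O_1(\varepsilon^{2\kappa}\omega)$. Let $w=\mathcal O_2(\varepsilon^\kappa\omega)$ in $\Phi_0$, with $w=0$ on $\partial\mathcal D_\varepsilon$. Then there are a chart $\Phi$ and a function $v$, $k$-nodal in $\Phi$, such that*
$$
v\circ\Phi=v_0\circ\Phi_0+\mathcal O_2(\varepsilon^\kappa\omega),\qquad E[v]\circ\Phi=(L_{v_0}w)\circ\Phi_0+\mathcal O_0(\varepsilon^{2\kappa}\omega).
$$
*The difference $\Phi-\Phi_0$ is $\mathcal O_\infty(\varepsilon^\kappa)$ and is supported near the levels.*

*Proof.* Pull everything back by $\Phi_0$. Let $\chi_i(t)$ be fixed narrow bumps equal to $1$ near $m_i$, and set
$$
\varrho=-\sum_{i=1}^{k-1}\chi_i(t)\,\frac{w}{\partial_tv_0}\Big|_{t=m_i},\qquad g=w+\varrho\,\partial_tv_0 .
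$$
Then $\varrho=\mathcal O_\infty(\varepsilon^\kappa)$, $g=\mathcal O_2(\varepsilon^\kappa\omega)$ and $g|_S=0$. Let $\Phi$ be $\Phi_0$ composed with $t\mapsto t+\varrho$, and define $v$ by $v\circ\Phi=v_0+g$.

Since $g/v_0=\mathcal O_1(\varepsilon^\kappa\omega/W)$, the function $v$ is $k$-nodal, and
$$
f(v_0+g)=f(v_0)(1+g/v_0)^p=f(v_0)+f'(v_0)g+\mathcal O_0(\varepsilon^{2\kappa}\omega).
$$
The map $t\mapsto t+\varrho$ pulls $\mathcal L$ back to $\mathcal L+[\varrho\partial_t,\mathcal L]$, and $b$ to $b+\varrho\,\partial_tb$. The errors in the coefficients are $\mathcal O_\infty(\varepsilon^{2\kappa})$. Collecting terms gives
$$
E[v]\circ\Phi=L_{v_0}w+E[v_0]+\varrho\,\partial_tE[v_0]+\mathcal O_0(\varepsilon^{2\kappa}\omega).\qquad∎
$$

### 2.4. From approximate to exact solutions

Let $v$ be $k$-nodal. Let $\gamma(t)$ be tame, with $\gamma=1$ on $[m_0,m_0+1]$ and $\gamma=0$ for $t\ge3$. The flow of $D=\partial_\tau+\gamma\partial_t$ identifies the domains $\mathcal D_\varepsilon$. Given $\phi\in H_0^1(\mathcal D_\varepsilon)$, extend it to other values of $\tau$ by $D\phi=0$, and set $\dot Q(\phi)=\frac d{d\tau}Q(\phi)$. Define $\dot Q_z$ and $\dot B$ in the same way.

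To differentiate the potential term, we first change variables by the chart and use $\partial_\tau(\phi\circ\Phi)=(\partial_\tau\rho-\gamma\circ\Phi)\,(\partial_t\phi)\circ\Phi$. By (2), this shows that $Q$ is a $C^1$ family of forms on $H_0^1$. It also shows the following. If $g=\mathcal O_0(\varepsilon^+)$ in some chart and $\phi$ is supported in $\{t\le0\}$, then
$$
\Big|\frac d{d\tau}\int_{C_z}g\phi\Big|\le\varepsilon^+\|\phi\|_z,\qquad\Big|\frac d{d\tau}\int_{C_z}g\phi^2\Big|\le\varepsilon^+\|\phi\|_z^2 . \tag{3}
$$

Suppose that $q_v=q^0+\mathcal O_0(\varepsilon^+)$ with $Dq^0=O(\varepsilon^+)$, and put $\gamma^*=\sup_{t\le0}|\gamma'|$. Under the flow, $dt$ and $\partial_t$ vary at the rates $\pm\gamma'$, the quantities $J$ and $A_y$ vary at rate $O(r)$, and $r^2$ varies at the relative rate $2\gamma$. So for $\phi$ supported in $\{r\le\eta^{1/6}\}$,
$$
|\dot Q_z(\phi)|\lesssim(\gamma^*+\varepsilon^+)\|\phi\|_z^2,\qquad\dot B(\phi)\ge\big(2\inf_{t\le0}\gamma-C\gamma^*-\varepsilon^+\big)B(\phi). \tag{4}
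$$

Call $\phi\in H^1_0$ *resonant* if $\|\phi\|=1$ and $L_v\phi=\mu\phi$ with $|\mu|\le\varepsilon_0^2$.

**Lemma 4.** *If $\phi$ is resonant and $0\le\beta<\min(\nu,1)$, then*
$$
\int r^{2\beta}(\phi^2+r^2|\nabla\phi|^2)\,d\mathfrak m\lesssim\eta^{2\beta}.
$$
*Replacing $\phi$ by its truncation $\chi(t-\frac16\log\eta)\phi$ changes $\|\phi\|^2$, $Q(\phi)$ and $\dot Q(\phi)$ by $O(\eta^{5\beta/3})$.*

*Proof.* Apply Lemma 1 to $\phi=G((q_v+\mu)\phi)$ and use $r^\beta q_v\lesssim\eta^\beta$. This gives $\|r^\beta\phi\|\lesssim\eta^\beta$. Testing the equation with $r^{2\beta}\phi$ gives the gradient bound. The three forms are local, and their coefficients are bounded where $r\gtrsim\eta^{1/6}$. The last assertion follows. ∎

**Proposition 5.** *Suppose that for every large $K$ there is a $k$-nodal family $v$ with $E[v]=\mathcal O_0(\varepsilon^K)$. Suppose also that, for some choice of $\gamma$, every resonant $\phi$ satisfies $\dot Q(\phi)\ge\varepsilon_0$. Then for small $\varepsilon$ outside a thin set there is an exact solution $v+\varphi$, with $v$ one of these families, such that $\|\varphi\|_{C^1}\le\varepsilon$. It has exactly $k$ nodal domains.*

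*Proof.* The ordered eigenvalues $\mu_j(\tau)$ of $L_v$ are Lipschitz. At a point of differentiability, $\mu_j'=\dot Q(\phi)+O(|\mu_j|)$ for some normalized eigenfunction $\phi$. To see this, take eigenfunctions $\phi_m$ at $\tau_m\to\tau$ converging to $\phi$. Test the two eigenvalue equations with $\phi$ and $\phi_m$ respectively, subtract, and divide by $\tau_m-\tau$.

Thus $\mu_j'\ge\varepsilon_0/2$ almost everywhere on $\{|\mu_j|\le\varepsilon_0^2\}$. For $K_1\ge2$, the set $\{|\mu_j|<\varepsilon_0^{K_1}\}$ is therefore an interval of length at most $4\varepsilon_0^{K_1-1}$.

If $Q(\phi)\le\|\phi\|^2$, then $r^{-\nu}\phi\in H_0^1(\mathcal D)$ has Dirichlet Rayleigh quotient $O(\varepsilon_0^{-2})$. By Weyl's law, only $O(\varepsilon_0^{-N})$ indices $j$ matter. Hence, outside a set of $\tau$ of measure $O(\varepsilon_0^{K_1-N-1})$, the $L^2$ norm of $L_v^{-1}$ is at most $\varepsilon_0^{-K_1}$. Local elliptic estimates then give $\|L_v^{-1}\|_{L^\infty\to C^1}\le\varepsilon_0^{-K_1-C}$, with $C$ independent of $K$.

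Since $f'$ is locally $C^\alpha$, for $K$ large in terms of $K_1$ the map
$$
\varphi\mapsto L_v^{-1}\big(-E[v]+b(f(v+\varphi)-f(v)-f'(v)\varphi)\big)
$$
is a contraction of the ball $\|\varphi\|_{C^1}\le\varepsilon_0^{K/2}$. Its fixed point gives a classical solution.

In the chart, $|v|\gtrsim\varepsilon^{\nu+1}$ where $|\mathsf d|\ge\varepsilon$. Where $|\mathsf d|\le\varepsilon$, the derivative of $v$ transverse to $S$ has size $\gtrsim\varepsilon^\nu$. So the interior zero set of $v+\varphi$ consists of $k-1$ disjoint graphs over $\Sigma$, and there are exactly $k$ nodal domains.

Finally, take $\varepsilon_0=e^{-m}$ with $m\in\mathbb N$, and let $K_1$ tend to infinity sufficiently slowly with $m$. The excluded set is then thin. ∎

## 3. Approximate solutions at the critical exponent

In Sections 3 and 4 we have $p=p_n$, $b=1$ and $\nu\ge1$. Set
$$
T=\frac{|m_0|}{n+2k-3},\quad m_i=m_0+2iT,\quad t_i=m_i-T=\gamma_im_0,\quad\eta=e^{-2\nu T}=e^{t_k}=\varepsilon_0^{\gamma_k},
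$$
$$
W=\sum_{i=1}^ke^{-\nu|t-t_i|},\qquad\omega=\min\big(\eta^{1/2},(\eta/r)^\nu\big).
$$
Because $\nu\ge1$, we have $rW\lesssim\eta$.

### 3.1. The ansatz

Let $\lambda=(\lambda_i)_{i=1}^k$, where $\lambda_i=(s_i,\sigma_i)$ is a section of $\mathbb R\oplus N\Gamma$. Define
$$
\delta_i=\frac{e^{t_i+s_i}}{1+|\sigma_i|^2},\quad\xi_i=\delta_i\sigma_i,\quad U_i=r^\nu U_{\delta_i,\xi_i}(r\theta),\quad U_i^*(t,\theta)=U_i(2\log\varepsilon-t,\theta).
$$
Both $U_i$ and $U_i^*$ solve $PU=U^p$, and $U_i\asymp e^{-\nu|t-t_i|}$. With $\iota_i=(-1)^{k-i}$, put
$$
V=\sum_i\iota_i(U_i-U_i^*),\qquad Z_i=\partial_{\lambda_i}V,\qquad Z=(Z_1,\dots,Z_k),\qquad L_i=P-pU_i^{p-1}.
$$
The functions $V$ and $Z$ vanish at $t=\log\varepsilon$. We abbreviate $\partial_{\lambda_i}U_i$ to $\partial U_i$.

The reduced energy will be
$$
\Psi=A_1\Big(\frac12e^{2\nu(\tau-s_1)}+\sum_{i=1}^{k-1}\frac{e^{\nu(s_i-s_{i+1})}}{(1+|\sigma_i|^2)^\nu}\Big)+A_2\,e^{s_k}\frac{\mathcal H\cdot\sigma_k}{1+|\sigma_k|^2},
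$$
where $A_1=\alpha_n\int U_{1,0}^p$ and $A_2=\frac1n\int|\nabla U_{1,0}|^2$. This is the function of [13] in different coordinates.

For every $s$, it has a nondegenerate maximum in $\sigma$ at $\sigma_i=0$ ($i<k$), $\sigma_k=\mathcal H/|\mathcal H|$. At this $\sigma$ it is coercive in $s$, with positive definite Hessian in $s$. We obtain a smooth critical section $\lambda^0(z,\tau)$. The Hessian $\mathsf M$ of $\Psi$ at $\lambda^0$ is block diagonal, positive definite in $s$ and negative definite in $\sigma$.

Increasing $\tau$ by $\tau'$ and each $s_i$ by $\gamma_i\tau'$ multiplies $\Psi$ by $e^{\gamma_k\tau'}$. Therefore
$$
\partial_\tau\lambda_i^0=(\gamma_i,0),\qquad\partial_\tau\mathsf M=\gamma_k\mathsf M. \tag{5}
$$
In particular, $\lambda^0$ gives the parameters stated in Theorem A. From now on $\lambda$ is tame and $|\lambda-\lambda^0|\le1$.

Fix $\vartheta\in(\frac2{p+1},1)$, and note that $p\vartheta>1$. Call $\{|t-t_i|\le\vartheta T\}$ the *$i$-th core*. We use three elementary facts.

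* Off the cores, $W\lesssim\eta^{\vartheta/2}$, $W^p\lesssim\varepsilon^+\omega$ and $W^{p+1}\lesssim\varepsilon^+\eta$.
* The product of two distinct bubbles among the $U_i,U_i^*$ is $O(\eta)$.
* On the $i$-th core, $U_i\asymp W\gtrsim\eta^{\vartheta/2}$, and all other bubbles are $O(\eta/W)=O(\varepsilon^+\eta^{1/2})$.

The finitely many powers $\varepsilon^+$ in this section depend only on $n$, $k$ and $\vartheta$. Fix $\kappa>0$ so small that all of them are at most $\varepsilon^{2\kappa}$.

**Lemma 6.** *The function $v_0=G(\chi PV)$ equals $\chi V+\mathcal O_\infty(\eta)$. It satisfies the hypotheses of Lemma 3 in a chart $\Phi_0$ that is the identity outside a bounded neighbourhood of the levels.*

*Proof.* The function $\chi PV-\mathcal L(\chi V)$ and its derivatives are $O(rW)$. Also $rW\lesssim\omega_1:=\min(\eta,r^{1/2}(\eta/r)^\nu)$. Lemma 1 gives
$$
v_0-\chi V=\mathcal O_\infty(\omega_1),\qquad|v_0-\chi V|\lesssim\omega_1 .
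$$
For bounded $x=t-m_i$, where $0\le i<k$, it follows that
$$
\eta^{-1/2}v_0=\iota_{i+1}(A_+e^{\nu x}-A_-e^{-\nu x})+\mathcal O_\infty(\varepsilon^+),
$$
with tame coefficients $A_\pm\asymp1$. So $v_0$ has one simple zero $x=R_i$ there. The function $R_i$ is tame, and $R_0=\tau$. Define $\Phi_0$ by $\rho=\sum_i\bar\chi(t-m_i)R_i$, where $\bar\chi$ is a fixed, sufficiently slowly varying bump equal to $1$ near $0$.

Fix a small $r_0$. Away from the levels and for $r\le r_0$, one bubble dominates, so $v_0$ has its sign and $|v_0|\asymp W$. On $\{r\ge r_0\}$ we have $\mathcal Lv_0=\chi PV\ge0$. Comparison and Hopf's lemma on this fixed domain give $v_0\gtrsim\eta^\nu\operatorname{dist}(\cdot,\partial\mathcal D)$. Thus $v_0$ is $k$-nodal.

Finally, $E[v_0]=\chi PV-f(v_0)$. Off the cores this is $\mathcal O_1(W^p)$ by (2). On a core it is $\mathcal O_1(\eta/W)$. Both bounds are $\mathcal O_1(\varepsilon^+\omega)$. ∎

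Given $w$ as in Lemma 3, the resulting function $v$ satisfies, in its chart $\Phi$,
$$
v=\chi V+\mathcal O_2(\varepsilon^\kappa\eta^{1/2}),\qquad q_v=\sum_ipU_i^{p-1}+\mathcal O_0(\varepsilon^+),\qquad E[v]=\mathcal O_0(\eta^{1/2}). \tag{6}
$$

### 3.2. The reduced equation

**Lemma 7.** $\displaystyle\mathcal R:=\int_{C_z}E[v]\,\chi Z\,J=\eta\big(\nabla\Psi(\lambda)+\mathcal O(\varepsilon^{2\kappa})\big).$

*Proof.* Consider the component $Z_i$, and write $\approx$ for equality up to $\mathcal O(\varepsilon^{2\kappa}\eta)$. By (6) and $rW\lesssim\eta$, we may replace $J$ by $1$. We treat the terms of $E[v]=Pv-f(v)-r\mathcal Av-r^2\Delta^hv$ separately.

*The term $r^2\Delta^hv$.* The integrand is $\mathcal O_0(r^2W^2)=\mathcal O_0(\eta^2)$.

*The term $r\mathcal Av$.* By (6) we may replace $v$ by $\chi V$. Every bubble $U$ other than $U_k$ satisfies $rU\lesssim e^{-2T}\eta$. So the contribution is $\approx0$ for $i<k$. For $i=k$ it is
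$$
\approx-\int_{\mathbb R^n}(\mathcal H\cdot\nabla U_{\delta_k,\xi_k})\,\partial_{\lambda_k}U_{\delta_k,\xi_k}\,dy=A_2\,\partial_{\lambda_k}(\mathcal H\cdot\xi_k).
$$
This is $\eta$ times the derivative of the last term of $\Psi$.

*The term $Pv-f(v)$.* Integration by parts gives the integrand $vP(\chi Z_i)-f(v)\chi Z_i$. Off the cores it is $\mathcal O_0(W^{p+1}+\eta^2)\approx0$. On the $j$-th core write $\iota_jv=U_j+e$, with $e=\mathcal O_0(\varepsilon^\kappa\eta^{1/2})$. Then
$$
\iota_jf(v)=U_j^p+pU_j^{p-1}e+\mathcal O_0(\varepsilon^{2\kappa}\eta W^{p-2}).
$$
Since $L_i\partial U_i=0$, the leading terms linear in $e$ cancel when $j=i$. The integrand is therefore
$$
\approx(p-1)U_i^p\partial U_i+U_i^p\partial U_i^*\quad(j=i),\qquad\approx-\iota_i\iota_jU_j^p\,\partial(U_i-U_i^*)\quad(j\ne i).
$$

Each integral may be extended to the whole cylinder, with error $\approx0$. There $\int U_i^p\partial U_i=0$, and nonadjacent bubbles contribute $\mathcal O(\eta^2)$. For adjacent ones, freezing the wider bubble at $y=0$ gives
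$$
\int U_{i+1}^pU_i=\int U_i^pU_{i+1}\approx U_{\delta_{i+1},\xi_{i+1}}(0)\int_{\mathbb R^n}U_{\delta_i,\xi_i}^p=\eta A_1\frac{e^{\nu(s_i-s_{i+1})}}{(1+|\sigma_i|^2)^\nu}.
$$
This estimate may be differentiated in the parameters of either bubble.

The function $U_1^*$ is a bubble of scale $\varepsilon^2e^{-t_1-s_1}$. The same computation, differentiated only in the reflected bubble, gives
$$
\int U_1^p\partial U_1^*\approx\tfrac12\eta A_1\partial_{\lambda_1}e^{2\nu(\tau-s_1)} .
$$
Since $\iota_i\iota_{i+1}=-1$, these contributions add up to $\eta\,\partial_{\lambda_i}\Psi$. ∎

**Proposition 8.** *For every $K$ one can choose $\lambda=\lambda^0+\mathcal O(\varepsilon^\kappa)$ and $w=\mathcal O_2(\varepsilon^\kappa\omega)$ so that $E[v]=\mathcal O_0(\varepsilon^K)$.*

*Proof.* Let $\tilde Z_i$ be $\partial U_i$ multiplied by a fixed nonnegative bump in $t-t_i$. On the whole cylinder, consider the problem
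$$
L_iw_i=F+\tilde Z_il_i,\qquad\int w_i\tilde Z_i=0, \tag{7}
$$
for a function $w_i$ and a vector $l_i$. Use Hölder spaces with decay $e^{-|t-t_i|/2}$. There $P$ is an isomorphism, because $\frac12<\nu$, and $L_i$ is a compact perturbation of it. By (F) and the Fredholm alternative, (7) is uniquely solvable, with uniform bounds. Differentiating (7) in the parameters, in $z$ (in a local orthonormal frame), and along rotations of $\theta$ shows that the solution operator preserves $\mathcal O$-estimates.

Let $x=(h,g)$, where $h=\mathcal O_0(\varepsilon^\kappa\omega)$ is a function on $\mathcal D_{\varepsilon_0}$ and $g=\mathcal O(\varepsilon^\kappa)$ is a section. Put
$$
\lambda=\lambda^0+\mathsf M^{-1}g,\qquad w_0=G(h\circ\Phi_0^{-1}).
$$
Let $\zeta_i$ be a tame cutoff supported in the $i$-th core and equal to $1$ for $|t-t_i|\le\vartheta T-1$. Solve (7) with $F=\zeta_ipU_i^{p-1}w_0$. Then $w_i=\mathcal O_2(\varepsilon^\kappa\eta^{1/2}e^{-|t-t_i|/2})$. Set $w=w_0+\sum_i\zeta_iw_i$.

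We have $q_{v_0}=\sum_i\zeta_i^2pU_i^{p-1}+\mathcal O_0(\varepsilon^+)$. On the $i$-th core, $q_{v_0}=pU_i^{p-1}+\mathcal O_0(\varepsilon^+)$ and $r\le\eta^{1/2}$. The decay of $w_i$ gives $[P,\zeta_i]w_i=\mathcal O_0(\varepsilon^+\omega)$. Consequently
$$
L_{v_0}w=h\circ\Phi_0^{-1}+\sum_i\tilde Z_il_i+\mathcal O_0(\varepsilon^{2\kappa}\omega).
$$

By Lemmas 3 and 7, the map
$$
\mathcal F(h,g)=\Big(E[v]\circ\Phi-\sum_i\tilde Z_il_i,\ \eta^{-1}\mathcal R\Big)
$$
satisfies the hypothesis of Lemma 2. So both components can be made $\mathcal O(\varepsilon^K)$. The matrix $\big(\int_{C_z}\tilde Z_i\,\chi Z_j\,J\big)$ is uniformly invertible. Hence $l_i=\mathcal O(\varepsilon^K)$, and therefore $E[v]=\mathcal O_0(\varepsilon^K)$. ∎

## 4. Proof of Theorem A

Take $v$ from Proposition 8, with $K\ge2$. We verify the remaining hypothesis of Proposition 5.

Choose $\gamma$ nonincreasing on $\{t\le0\}$, with $\gamma^*\lesssim1/T$ and
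$$
\gamma=1\ \text{ for }t\le m_0+\tfrac T3,\qquad\gamma=\gamma_i\ \text{ on }[m_{i-1}+\tfrac T2,\,m_i+\tfrac T3],\qquad\gamma=\gamma_k\ \text{ on }[m_k,0].
$$
By (5), $DU_i$ and $D\partial U_i$ are $O(\varepsilon^+U_i)$ where $\gamma=\gamma_i$. They are $O(U_i)$ everywhere. So (4) applies, with $q^0=\sum_ipU_i^{p-1}$.

Define
$$
\hat Z_i=\chi\big(t-t_i-\tfrac54T+1-\gamma_i\tau\big)Z_i .
$$
It vanishes for $t\ge t_i+\frac54T$, and in particular for $r\ge\eta^{3/8}$. The cutoff is annihilated by $D$.

**Lemma 9.** *We have*
$$
(P-r\mathcal A-q_v)\hat Z=\mathcal O_0(\varepsilon^+\eta^{1/2}),\qquad Q_z(\hat Z,\hat Z)=\eta\big(\mathsf M+\mathcal O(\varepsilon^+)\big). \tag{8}
$$
*In particular, $|Q_z(\hat Z,\psi)|\le\varepsilon^+\eta^{1/2}\|\psi\|_z$ whenever $\psi=0$ at $t=\log\varepsilon$.*

*Proof.* In the first estimate, the cutoff contributes $\mathcal O_0(\eta^{5/8})$ and $r\mathcal A$ contributes $\mathcal O_0(\eta)$. Off the cores, the other terms are $\mathcal O_0(W^p)$. On the $j$-th core, bubbles other than $U_j$ contribute $\mathcal O_0(\eta/W)$. Finally, (6) gives $(q_v-pU_j^{p-1})\partial U_j=\mathcal O_0(\varepsilon^\kappa\eta^{1/2})$ there. This proves the first estimate. The last assertion follows because $P-r\mathcal A-q_v$ is the operator of $Q_z$.

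For the second estimate, replace $\lambda$ by $\lambda+\varsigma c$. Here $c$ is a fixed smooth section with $|c|\le\frac12$, and $\varsigma$ is an extra parameter. Keep $w\circ\Phi_0$ fixed. Let $Q_z^0$ be $Q_z$ without its potential term. Lemma 7, together with the estimate of the $\Delta^h$ term in its proof, gives
$$
Q_z^0(v,\chi Z)-\int_{C_z}f(v)\chi Z\,J=\eta\nabla\Psi(\lambda+\varsigma c)+\mathcal O(\varepsilon^+\eta).
$$
Differentiate at $\varsigma=0$. The terms containing $\partial_\varsigma Z$ add up to
$$
\int_{C_z}(E[v]+r^2\Delta^hv)\,\chi\,\partial_\varsigma Z\,J=\mathcal O(\eta^2).
$$
Hence $Q_z(\partial_\varsigma v,\chi Z)=\eta\mathsf Mc+\mathcal O(\varepsilon^+\eta)$.

By (6), both $\partial_\varsigma v-\hat Zc$ and $\chi Z-\hat Z$ are $\mathcal O_1(\varepsilon^+\eta^{1/2})$, and both vanish at $t=\log\varepsilon$. The first estimate now lets us replace $Q_z(\partial_\varsigma v,\chi Z)$ by $Q_z(\hat Zc,\hat Z)$. Finitely many sections $c$ span all the fibres, so the proof is complete. ∎

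### Decomposition of a resonant function

Let $\phi$ be the truncation, as in Lemma 4, of a resonant function. Write $B=B(\phi)$ and $|g|_z^2=\int_{C_z}r^2g^2$. Lemma 4 with $\beta=\frac34$ gives
$$
Q(\phi)=O(\eta^{5/4}),\qquad\int_\Gamma|\phi|_z^2\lesssim\eta^{3/2}. \tag{9}
$$

For $R\in\{1,\frac34T\}$, let $c_i^R(g)$ be the vector $c$ that minimizes
$$
\int_{C_z\cap\{|t-t_i|\le R\}}r^2\,|g-\iota_i\,\partial U_i\,c|^2 .
$$
The corresponding Gram matrix is $\gtrsim e^{2t_i}$. On this window the other bubbles are $O(\eta/U_i)$. Therefore
$$
|c_i^1(g)|\lesssim e^{-t_i}|g|_z,\qquad|c^R(g)|\lesssim e^R\|g\|_z,\qquad|c^R(\hat Zc)-c|\lesssim\eta e^{2R}|c|. \tag{10}
$$

Put
$$
c=c^1(\phi),\qquad\psi=\phi-\hat Zc,\qquad\mathcal N_z^2=\eta|c|^2+\|\psi\|_z^2,\qquad\mathcal N^2=\int_\Gamma\mathcal N_z^2 .
$$
Since $\|\phi\|\to1$, we have $\mathcal N^2\gtrsim\eta$.

### A testing inequality

Let $\mathcal K$ be a linear operator on each fibre, depending smoothly on $z$. Assume that its values are smooth functions vanishing at $t=\log\varepsilon$ and for $r\ge\eta^{3/8}$. Assume also that, with respect to $|\cdot|_z$, it has norm at most $\Lambda\le T^C$, and that $[\nabla^h,\mathcal K]$ has norm at most $T^C$.

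The truncation does not affect the support of $\mathcal K\phi$. So the eigenvalue equation and $r\ge\varepsilon$ give
$$
|Q(\phi,\mathcal K\phi)|\le\varepsilon_0^2\|\mathcal K\phi\|\lesssim\varepsilon\Lambda\le\varepsilon^+\eta .
$$
By (9),
$$
B(\mathcal K\phi)^{1/2}\le(1+o(1))\Lambda B^{1/2}+O(T^C\eta^{3/4}).
$$
The Cauchy–Schwarz and Young inequalities now yield
$$
\Big|\int_\Gamma Q_z(\phi,\mathcal K\phi)\Big|\le\big((1+o(1))\Lambda+o(1)\big)B+\varepsilon^+\mathcal N^2. \tag{11}
$$

We apply (11) to four operators. In each of them, the functions attached to the $i$-th bubble, and their horizontal derivatives, are $O(U_i)$ and supported in $\{t\le t_i+\frac54T\}$. They therefore have $|\cdot|_z$-norm $O(\sqrt T\,e^{t_i})$. Together with the lower bound on the Gram matrices, this verifies the commutator hypothesis.

### Step 1: the coefficients $c$

Let $\mathsf I(s,\sigma)=(s,-\sigma)$ and $\mathcal Kg=\hat Z\,\mathsf I\,c^1(g)$. By (10), $\Lambda=O(\sqrt T)$. The block structure of $\mathsf M$ gives $\mathsf Mc\cdot\mathsf Ic\gtrsim|c|^2$. So (8) and (11) imply
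$$
\eta\int_\Gamma|c|^2\lesssim\sqrt T\,B+\varepsilon^+\mathcal N^2. \tag{12}
$$

### Step 2: the remainder $\psi$

Let $Y_i$ be $U_i$ multiplied by a fixed wide cutoff in $t-t_i$, and put $\pi_i(g)=\int g\,L_iY_i$. On the whole cylinder,
$$
\|g\|_{H^1}^2\le C_1\int gL_ig+C_2\big(\pi_i(g)^2+|c_i^1(g)|^2\big).
$$
Indeed, for $Y_i=U_i$ this follows from (F), and it persists when $Y_i$ is close to $U_i$ in $H^1$.

Take a partition of unity $\sum_i\varpi_i(t)^2=1$, with $\varpi_i=1$ for $|t-t_i|\le T/2$ and $|\varpi_i'|\lesssim1/T$. Apply the inequality to each $\varpi_i\psi$, sum, and use (6). Since $c^1(\psi)=O(\eta|c|)$ by (10), we obtain
$$
\tfrac12\|\psi\|_z^2\le C_1Q_z(\psi)+C\sum_i\pi_i(\psi)^2+C\eta^2|c|^2. \tag{13}
$$

Now take $\mathcal Kg=\sum_i\pi_i(g)Y_i$, for which $\Lambda=O(1)$. By (6), (8) and $L_i\partial U_i=0$, both $\pi_i(\phi)$ and $Q_z(\phi,Y_i)$ equal $\pi_i(\psi)+O(\varepsilon^+\mathcal N_z)$. Hence (11) gives
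$$
\int_\Gamma\sum_i\pi_i(\psi)^2\lesssim B+\varepsilon^+\mathcal N^2 .
$$
Moreover, (8), (9) and $B\ge0$ give
$$
\int_\Gamma Q_z(\psi)\le C\eta\int_\Gamma|c|^2+\varepsilon^+\mathcal N^2 .
$$
Combining these two bounds with (12) and (13), we conclude that
$$
\eta\lesssim\mathcal N^2\lesssim\sqrt T\,B. \tag{14}
$$

### Step 3: a sharper bound for the Hessian term

Take $\mathcal Kg=\hat Z\,c^{3T/4}(g)$. We claim that $\Lambda\le\sqrt2$.

For $x=t-t_i\ge0$ and any vector $c'$, there is a linear form $l$ such that
$$
r\,\partial U_i\,c'=e^{t_i}e^{(1-\nu)x}\big(l(c')+O(e^{-x}|c'|)\big).
$$
The factor $e^{(1-\nu)x}$ is nonincreasing. So the integral of $r^2|\partial U_ic'|^2$ over $\frac34T\le x\le\frac54T$ is at most $\frac45$ of its integral over $\frac18T\le x\le\frac34T$, up to $o(e^{2t_i}|c'|^2)$.

The reflected part of $\hat Z_i$, and its part in $\{x\le-\frac34T\}$, have $|\cdot|_z$-norm $o(e^{t_i})$. The intervals $(t_i-\frac34T,t_i+\frac54T)$ are disjoint, and each $c_i^{3T/4}$ is defined by an orthogonal projection. Hence $\Lambda^2\le\frac95+o(1)$, which proves the claim.

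Since $\eta\le e^{-2T}$, (10) gives $\eta^{1/2}|c^{3T/4}(\phi)-c|\lesssim e^{-T/4}\mathcal N_z$. Thus (8), (11) and (14) yield
$$
\Big|\eta\int_\Gamma\mathsf Mc\cdot c\Big|\le(\sqrt2+o(1))B. \tag{15}
$$

### Step 4: differentiation in $\tau$

Take $\mathcal Kg=(D\hat Z)c^1(g)$. Its values vanish at $t=\log\varepsilon$, because $D$ is tangent to this hypersurface. We have $D\hat Z_i=O(\varepsilon^+U_i)$ for $t\ge t_i-T/2$, and $D\hat Z_i=O(U_i)$ elsewhere. So $|D\hat Z_i|_z\le\varepsilon^+e^{t_i}$ and $\Lambda=o(1)$. By (11) and (14),
$$
\int_\Gamma Q_z\big(\phi,(D\hat Z)c\big)=o(B). \tag{16}
$$

Now vary $\tau$, keeping $c$ fixed and imposing $D\psi=0$. Compute the derivative of $Q_z(\hat Zc+\psi)$ in two ways:
$$
\dot Q_z(\phi)+2Q_z\big(\phi,(D\hat Z)c\big)=\frac d{d\tau}Q_z(\hat Zc)+2\frac d{d\tau}Q_z(\hat Zc,\psi)+\dot Q_z(\psi).
$$
The three terms on the right are estimated as follows.

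* By (8) and (5), the first is $\gamma_k\eta\,\mathsf Mc\cdot c+O(\varepsilon^+\mathcal N_z^2)$.
* By (8) and (3), the second is $O(\varepsilon^+\mathcal N_z^2)$.
* By (4), the third is $O(T^{-1}\mathcal N_z^2)$.

Also, $T^{-1}\mathcal N^2=o(B)$ by (14), and $\dot B(\phi)\ge(2\gamma_k-o(1))B$ by (4). Integrating over $\Gamma$ and using (15) and (16), we find
$$
\dot Q(\phi)\ge\big((2-\sqrt2)\gamma_k-o(1)\big)B\gtrsim\frac{\eta}{\sqrt T}.
$$

Removing the truncation costs $O(\eta^{5/4})$. Since $\eta=\varepsilon_0^{\gamma_k}$ with $\gamma_k<1$, every resonant function satisfies $\dot Q\ge\varepsilon_0$. Proposition 5 therefore gives the solution.

By (6) and Proposition 8, this solution differs from $\chi\sum_i\iota_iU_i|_{\lambda=\lambda^0}$ by $O(\varepsilon^+)$ in the scaled $C^1$ norm. Since $\mathfrak m(\mathcal D_\varepsilon)=O(T)$, the $H^1$ expansion follows. ∎

## 5. Proof of Theorem B

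### 5.1. The profile

Let $p>p_n$, and put $\mathsf a=\frac2{p-1}$, $\mathsf A=n-2-2\mathsf a>0$ and $\mathsf C=\mathsf a(n-2-\mathsf a)>0$. Consider the solution of
$$
\mathsf y''+\mathsf A\mathsf y'-\mathsf C\mathsf y+f(\mathsf y)=0
$$
that is positive near $+\infty$ and lies on the stable manifold of $0$. Its energy satisfies
$$
\mathsf e(x)=\tfrac12\mathsf y'^2-\tfrac{\mathsf C}2\mathsf y^2+\tfrac1{p+1}|\mathsf y|^{p+1}=\mathsf A\int_x^\infty\mathsf y'^2>0 .
$$
So its zeros are simple, and each critical point is a strict local maximum of $|\mathsf y|$. It exists on all of $\mathbb R$, since $|\mathsf e'|\lesssim1+\mathsf e$.

It has infinitely many zeros. Otherwise it would be monotone near $-\infty$. An infinite limit is excluded by Sturm comparison. A finite limit would be an equilibrium, and equilibria have energy at most $0$.

Translate $\mathsf y$ so that its last $k$ zeros are $0=x_0<\dots<x_{k-1}$. With $x=t-\log\varepsilon$, put
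$$
V=e^{(\nu-\mathsf a)x}\mathsf y(x),\qquad q^0=bf'(V)=p|\mathsf y(x)|^{p-1}.
$$
Then $PV=bf(V)$, and $V\asymp e^{-\nu x}$ for large $x$.

Let $\mathcal P_{n,k}$ be the set of $p$ for which $P-q^0$ has a nontrivial bounded Dirichlet kernel on $\{x>0\}\times S^{n-1}$. This is the type of resonance found in [10, 7]. We include a proof of its discreteness.

**Lemma 10.** *The set $\mathcal P_{n,k}$ is finite in each bounded interval.*

*Proof.* In spherical harmonics of degree $j$, the equation is $-\phi''+(\nu+j)^2\phi=q^0\phi$. Degeneracy means that its decaying solution $\phi_j$ vanishes at $0$. For $j=0$ and $j=1$, scaling and translation invariance give
$$
\phi_0=e^{(\nu-\mathsf a)x}\mathsf y',\qquad\phi_1=e^{(\nu-\mathsf a-1)x}(\mathsf y'-\mathsf a\mathsf y).
$$
Neither vanishes at $0$. For $j\ge2$, degeneracy requires $(\nu+j)^2\le\sup_{x\ge0}q^0$. So only finitely many $j$ matter locally in $p$.

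With suprema taken over $x\ge0$, we have
$$
\mathsf e(0)\le2k\mathsf A\sup|\mathsf y|\,\sup|\mathsf y'|\lesssim\mathsf A\,(1+\mathsf e(0))^{\frac12+\frac1{p+1}}.
$$
Hence $\mathsf e(0)\to0$ as $p\downarrow p_n$, and
$$
\limsup_{p\downarrow p_n}\ \sup q^0\le p_n\tfrac{p_n+1}2\nu^2=(\nu+1)(\nu+2)<(\nu+2)^2.
$$
So there is no degeneracy near $p_n$. It now suffices to show that $\phi_j(0)$, with $\phi_j$ normalized at infinity, is real analytic in $p$.

The system for $(\mathsf y,\phi_j)$ is analytic where $\mathsf y\ne0$. Near $+\infty$ write $\mathsf y=e^{-(n-2-\mathsf a)x}Y$ and $\phi_j=e^{-(\nu+j)x}F$. Near a simple zero $\bar x$ write $\mathsf y=(x-\bar x)Y$ and $\phi_j=F$, and use $x-\bar x$ as the variable. In both cases $Y$ is continuous and bounded away from zero. The Volterra equations for $(Y,F)$ are therefore analytic in $(p,Y,F)$ in the supremum norm.

By the analytic implicit function theorem, the solution near $+\infty$ depends analytically on $p$. On either side of a zero, the Cauchy data depend analytically on $p$ and on $(\bar x,\mathsf y'(\bar x),\phi_j(\bar x),\phi_j'(\bar x))$, and locally invertibly on the latter. So analyticity propagates across each zero, down to $x_0$. ∎

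Fix $p\notin\mathcal P_{n,k}$. On the half-cylinder, $P-q^0$ is an injective compact perturbation of $P$. It is therefore invertible in Hölder and Sobolev spaces with decay $e^{-\beta x}$, for $0\le\beta<\nu$. In the variable $x$, its inverse does not depend on $z$ or $\tau$, and it commutes with $O(n)$. In particular it commutes with $\nabla^h$ and preserves $\mathcal O$-estimates.

### 5.2. Approximate solutions

Take $\eta=\varepsilon_0$, $W=\omega=(\varepsilon_0/r)^\nu$, $m_i=m_0+x_i$ and $\kappa=\frac18$. Let $\Phi_0$ be a chart equal to $t\mapsto t+\tau$ for $t\le1$.

If $g=\mathcal O_{j+2}(W)$ on $\{t\le0\}$ and $g=0$ at $x=0$, then Lemma 1 gives
$$
G(\chi Pg)=\chi g+\mathcal O_{j+2}(r^{1/2}W). \tag{17}
$$
Put
$$
v_0=\chi V+\big(1-\chi(t-m_{k-1}-3)\big)\big(G(\chi PV)-\chi V\big).
$$
This function is $\mathcal O_3(W)$, and it equals $V$ near the zeros of $V$. The barrier and Hopf argument of Lemma 6 shows that it is $k$-nodal.

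By (17), $\mathcal Lv_0=\chi bf(V)+\mathcal O_1(\varepsilon^{1/2}W)$. For $r\le\varepsilon^{1/2}$ we have $v_0=V(1+\mathcal O_1(\varepsilon^{1/4}))$, and for $r\ge\varepsilon^{1/2}$ we have $W^{p-1}\lesssim\varepsilon$. Hence
$$
E[v_0]=\mathcal O_1(\varepsilon^{1/4}W),\qquad q_{v_0}=q^0+\mathcal O_0(\varepsilon^{1/4}).
$$

Given $h=\mathcal O_0(\varepsilon^\kappa W)$, set
$$
w_0=G(h\circ\Phi_0^{-1}),\qquad w_1=(P-q^0)^{-1}(\chi q^0w_0),\qquad w=w_0+G(\chi Pw_1).
$$
By Lemma 1 and (17), $w=\mathcal O_2(\varepsilon^\kappa W)$. Since $r^{1/2}q^0\lesssim\varepsilon^{1/2}$, we also have
$$
\mathcal Lw=h\circ\Phi_0^{-1}+\chi q^0(w_1+\chi w_0),\qquad q_{v_0}w=q^0(w_0+\chi w_1)+\mathcal O_0(\varepsilon^{1/4}W).
$$
Thus $L_{v_0}w=h\circ\Phi_0^{-1}+\mathcal O_0(\varepsilon^{2\kappa}W)$.

Let $v$ be given by Lemma 3, and apply Lemma 2 to $\mathcal F(h)=E[v]\circ\Phi$. For every $K$ we obtain a $k$-nodal $v$ with $E[v]=\mathcal O_0(\varepsilon^K)$. By the proof of Lemma 3,
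$$
q_v\circ\Phi=q^0\circ\Phi_0+\mathcal O_0(\varepsilon^+). \tag{18}
$$

### 5.3. Eigenvalue crossing

Take $\gamma=1$ on $\{t\le0\}$. On this region $q^0\circ\Phi_0$ is independent of $\tau$, and the displacement of $\Phi$ is $\rho=\tau+\mathcal O_\infty(\varepsilon^\kappa)$. Changing variables by $\Phi$ and using (18), we see that the potential term contributes $O(\varepsilon^+)\|\phi\|_z^2$ to $\dot Q_z(\phi)$ for $\phi$ supported in $\{r\le\eta^{1/6}\}$. So the conclusions of (4) hold, with $\gamma^*=0$.

Let $\phi$ be the truncation of a resonant function. Then $\dot Q(\phi)\ge2B(\phi)-o(1)$. By Lemma 4 with $\beta=\frac14$, there is a fixed $R$ with $\int_{x\le R}\phi^2d\mathfrak m\ge\frac12$. For a large fixed $R'$, put
$$
\psi=\chi(x-R')\,(P-q^0)^{-1}(\mathbf 1_{x\le R}\,\phi).
$$
The inverse maps into functions decaying like $e^{-x/4}$, so
$$
\int_\Gamma Q_z(\phi,\psi)=\int_{x\le R}\phi^2d\mathfrak m+O(e^{-R'/4})+o(1)\ge\tfrac14 .
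$$
The inverse also commutes with $\nabla^h$, so $B(\psi)\le C_{R'}B(\phi)$. Since $Q(\phi,\psi)=o(1)$, we conclude that
$$
B(\phi)\gtrsim1. \tag{19}
$$
Thus $\dot Q\gtrsim1$ on resonant functions, and Proposition 5 proves Theorem B. ∎

## 6. Proofs of Theorem C and the Corollary

*Theorem C.* The constructions of $v$ commute with the group, so $v$ is invariant. Work in spaces of invariant functions.

The Killing fields of the action preserve $t$, and their projections span $T\Gamma$. So an invariant function satisfies $|\nabla^h\phi|\lesssim|\nabla_\theta\phi|$. By Lemma 4, the truncation of an invariant resonant function would therefore satisfy $B(\phi)\lesssim\eta^{2\beta}$.

With $\beta=\frac34$ this contradicts (14), and with $\beta=\frac14$ it contradicts (19). Hence no invariant resonant function exists. The contraction argument of Proposition 5 then applies for every $\tau$, with $K_1=2$. ∎

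*Corollary.* Let $\mathcal E_k$ be the thin set obtained for $k$ nodal domains. Choose $\varepsilon_k\downarrow0$ so that the relevant theorem applies for $\varepsilon<\varepsilon_k$, and so that $|\mathcal E_k\cap(0,\delta)|\le2^{-k}\delta^k$ for $\delta\le\varepsilon_k$. Then $\bigcup_k\big(\mathcal E_k\cap(0,\varepsilon_k)\big)$ is thin. For $\varepsilon<\varepsilon_k$ outside this set, (1) has solutions with exactly $1,2,\dots,k$ nodal domains. The first is positive and the others change sign. ∎
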